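\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oM}{\overline{M}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bC}{\mathbb C}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ed}{\operatorname{Edges}}

\title[Complete families of stable curves]{Complete families of stable curves\\ with few components in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diaz's bound for complete subvarieties of $M_g$ was extended by Graber and Vakil: a complete family of stable curves of genus $g$ with at most $k$ rational components has at most $g+k-1$ moduli. We prove that in positive characteristic this bound is attained for all $g\ge2$ and $0\le k\le 2g-2$, by families passing through any prescribed smooth curve. We also show that the largest dimension of a complete family of irreducible stable curves is exactly $g$.
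\end{abstract}

\maketitle

\section{Introduction}

The Torelli map extends to a morphism from $\oM_g$ to the Satake compactification of $A_g$. For $g\ge3$ it contracts the boundary to codimension two, so hyperplane sections of its image give a complete curve through every point of $M_g$. How large can a complete family of stable curves be, if only certain dual graphs are allowed to occur in it?

Questions of this kind go back at least to Oort \cite{Oort}. By a \emph{complete subvariety} of a subset of $\oM_g$ we mean an irreducible closed subvariety of $\oM_g$ contained in that subset. Write
\[
 \oM_g^{[k]}\subset \oM_g^{\le k}\subset\oM_g
\]
for the open sets of curves with at most $k$ irreducible components and, respectively, with at most $k$ components of geometric genus $0$. The following is known.

\medskip\noindent
(1) A complete subvariety of $M_g$ has dimension at most $g-2$. This is due to Diaz \cite{Diaz} over $\bC$ and to Looijenga \cite{LooTaut} in every characteristic. The known examples come from iterated branched covers and have dimension about $\log_2g$; see \cite{Zaal,Choi}, and \cite{Stewart} for a recent account.

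\medskip\noindent
(2) Graber and Vakil \cite{GV} extended Diaz's theorem to the boundary: a complete subvariety of $\oM_g^{\le k}$ has dimension at most $g+k-1$. See also \cite{RV}.

\medskip\noindent
(3) In characteristic $p$, the curves of $p$-rank zero form a complete family of compact type and of dimension $2g-3$ \cite{FG}. It attains the bound in (2) for $k=g-2$, but it misses the general curve. Over $\bC$ there is no complete family of compact type of this dimension when $g\ge3$ \cite{KS}.

\medskip\noindent
(4) The dual graph also decides whether the Torelli map extends to the normalized Igusa blowup. The condition is the existence of an integral edge-minimizing metric, or $\bZ$-emm \cite{AB}. It holds for projectively planar graphs \cite{AB} and for all graphs of genus at most $8$ \cite{ALT}, and it fails for some graphs of each larger genus.

\medskip
Apart from (3) and from values of $k$ close to $2g-2$, we do not know of a value of $k$ for which the bound in (2) had been shown to be sharp in large genus. We prove that in characteristic $p$ it is always sharp, even on the smaller open sets $\oM_g^{[k]}$. Unless stated otherwise, $g\ge2$ and we work over an algebraically closed field $K$ of characteristic $p>0$.

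\begin{theorem}\label{thm:main}
Let $1\le k\le 2g-2$, and let $C$ be a smooth curve of genus $g$. Then $\oM_g^{[k]}$ contains a complete subvariety of dimension $g+k-1$ passing through $[C]$.
\end{theorem}

\begin{corollary}\label{cor:irr}
The largest dimension of a complete subvariety of $\oM_g$ parametrizing only irreducible curves is $g$.
\end{corollary}

\begin{corollary}\label{cor:GV}
For $0\le k\le 2g-2$, the largest dimension of a complete subvariety of $\oM_g^{\le k}$ is $g+k-1$. It is attained through every point of $M_g$.
\end{corollary}

\begin{corollary}\label{cor:igusa}
For $g\ge4$, every point of $M_g$ lies on a complete subvariety of $\oM_g$ of dimension $g+5$, all of whose curves have a dual graph admitting a $\bZ$-emm.
\end{corollary}

\begin{corollary}\label{cor:affine}
Over any algebraically closed field, including $\bC$, and for $1\le k\le2g-2$, the variety $\oM_g^{[k]}$ is not a union of fewer than $g+k$ affine open sets.
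\end{corollary}

We do not settle the corresponding problem for $M_g$ itself: by (1), all of our families contain singular curves. We also do not know whether Theorem~\ref{thm:main} holds over $\bC$.

For $k=1$ the idea is as follows. On a finite cover of $\oM_g$ we equip every curve with a quadratic differential $q$ whose residues at the nodes are generic constants, taken from a finite list. We then consider the curves on which $q$ is the square of a regular differential $\alpha$. This is a closed condition of expected dimension $g$. On a reducible curve, the residue theorem for $\alpha$ would give a relation among the square roots of the constants, and genericity rules this out.

In Section~\ref{sec:reduction} we deduce Theorem~\ref{thm:main} from two statements about quadratic differentials. The first is proved in Sections~\ref{sec:covers} and~\ref{sec:residues}, using covers with highly connected dual graphs and differentials fixed by the Cartier operator. The second is proved in Section~\ref{sec:point}, using a theorem of Keel. Section~\ref{sec:cor} contains the proofs of the corollaries.

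\section{Reduction to finitely many residue conditions}\label{sec:reduction}

\subsection{Families and residues}
By a \emph{base} we mean an integral projective variety $B$ with a family $\pi\colon\cC\to B$ of stable curves of genus $g$, such that $B\to\oM_g$ is finite and surjective. Points of $B$ are closed points. Put
\[
 \omega=\omega_{\cC/B},\qquad E=\pi_*\omega,\qquad V=\pi_*\omega^{2},\qquad N=3g-3 .
\]
The sheaves $E$ and $V$ are locally free of ranks $g$ and $N$, and commute with base change. An integral variety that is finite and surjective over a base is again a base.

Let $C$ be a connected nodal curve with dual graph $\Gamma$, and orient the edges of $\Gamma$. For $\alpha\in H^0(C,\omega_C)$, the residue theorem says that
\[
 \Res\alpha=(\Res_e\alpha)_e\in K^{\Ed(\Gamma)}
\]
is a cycle, that is, an element of $H_1(\Gamma,K)$. For $q\in H^0(C,\omega_C^2)$, let $\Res_eq$ be the value of $q/(dx/x)^2$ at the node $e$, where $x$ is a parameter on one branch. It is independent of the branch and of the parameter, and
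\[
 \Res_e(\alpha\beta)=\Res_e\alpha\cdot\Res_e\beta .
\]
We write $\Gamma_b$ for the dual graph of the fiber $\cC_b$.

\begin{proposition}\label{prop:residues}
There are a base $B$ and a subspace $U\subset H^0(B,V)$ with the following properties.
\begin{enumerate}
\item For every $b\in B$, the linear map
\[
 r_b\colon U\to K^{\Ed(\Gamma_b)},\qquad q\mapsto(\Res_eq(b))_e,
\]
is surjective.
\item Up to isomorphism of graphs, only finitely many pairs $(\Gamma_b,r_b)$ occur.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:point}
Let $B$ be a base, let $b_0$ be a point with smooth fiber, and let $v\in V_{b_0}$. There are a base $B'$, finite and bijective over $B$, and a section of $V$ on $B'$ which takes the value $v$ over $b_0$ and vanishes at every point with singular fiber.
\end{proposition}

\subsection{The upper bound}
The bound of Graber and Vakil follows from Looijenga's theorem in every characteristic. We include the short argument.

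\begin{lemma}\label{lem:upper}
A complete subvariety $Z$ of $\oM_g^{\le k}$ has dimension at most $g+k-1$.
\end{lemma}

\begin{proof}
A complete subvariety of $M_{h,n}$ has dimension at most $\max(h-1,0)$. Indeed, $M_{0,n}$ and $M_{1,1}$ are affine, the fibers of $M_{h,n}\to M_{h,1}$ are affine, and for $h\ge2$ the fibers of $M_{h,1}\to M_h$ are curves. So the claim follows from \cite{LooTaut}.

Choose a curve in $Z$ with the largest possible number $\delta$ of nodes, and let $g_v$ be the geometric genera of its components. Then
\[
 \delta=g-1-\sum_v(g_v-1).
\]
On a finite cover of $Z$ that carries a family, the locus where these nodes persist is locally cut out by $\delta$ equations. It therefore has a component of dimension at least $\dim Z-\delta$. By the maximality of $\delta$, the dual graph is constant on the closure of this component. We obtain a complete subvariety of a finite quotient of $\prod_vM_{g_v,n_v}$. Hence
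\[
 \dim Z-\delta\le\sum_v\max(g_v-1,0)\le\sum_v(g_v-1)+k. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $B$ and $U$ from Proposition~\ref{prop:residues}, and let $b_0\in B$ lie over $[C]$.

\medskip\noindent\emph{Step 1: the choice of $k$ quadratic differentials.}
For a connected graph $\Gamma$ with $m$ vertices, put
\[
 T_\Gamma=\{(z_e^2)_e : z\in H_1(\Gamma,K)\}\subset K^{\Ed(\Gamma)}.
\]
Squaring the coordinates is a finite map, so $T_\Gamma$ is a closed cone of dimension $b_1(\Gamma)$. Its codimension is $m-1$.

Let $T\subset U$ be the union of the cones $r_b^{-1}(T_{\Gamma_b})$, over all $b$ for which $\Gamma_b$ has more than $k$ vertices. By Proposition~\ref{prop:residues}, this is a finite union of closed cones of codimension at least $k$.

For a fixed $[c_1:\dots:c_k]\in\mathbb P^{k-1}$, the condition $\sum c_iq_i\in T$ has codimension at least $k$ in $U^k$. Since $\dim\mathbb P^{k-1}<k$, a general $(q_1,\dots,q_k)\in U^k$ has no nontrivial linear combination in $T$. Fix such a choice. It has the following property:
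\begin{equation}\label{eq:key}
\parbox{0.82\textwidth}{if $\alpha^2=\sum_ic_iq_i(b)$ for some $\alpha\in E_b$ and some $c\ne0$ in $K^k$, then $\cC_b$ has at most $k$ irreducible components.}
\end{equation}
Indeed, the equation gives $r_b(\sum c_iq_i)=((\Res_e\alpha)^2)_e\in T_{\Gamma_b}$.

Now apply Proposition~\ref{prop:point} with $v=q_1(b_0)$. Replace $B$ by $B'$, and subtract the resulting section from $q_1$. Nothing changes on the singular fibers, so \eqref{eq:key} still holds. In addition, we now have $q_1(b_0)=0$.

\medskip\noindent\emph{Step 2: the universal locus.}
Let $P\to B$ be the bundle of lines in $E\oplus\cO_B^k$, with points $(b,[\alpha:a_1:\dots:a_k])$. It has dimension $N+g+k-1$. Let $W\to B$ be the total space of $V^{\oplus k}$, with points $(b,v_1,\dots,v_k)$. Consider the closed subset
\[
 X=\Big\{\alpha^2=\sum_{i=1}^ka_i^2v_i\Big\}\subset P\times_BW .
\]
A stable curve is reduced, so $\alpha^2=0$ forces $\alpha=0$. Hence $a\ne0$ at every point of $X$. Over the open subset $\{a\neq0\}$ of $P$, the set $X$ is a bundle of affine spaces of dimension $(k-1)N$. So $X$ is irreducible, and
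\[
 \dim X=kN+g+k-1.
\]

The projection $X\to W$ is proper. Let $\Theta\subset W$ be its image, a closed irreducible subset. We claim that $\dim\Theta=\dim X$. It is enough to exhibit one nonempty finite fiber.

Fix $b$. The squares form a closed cone of dimension at most $g$ in $V_b$. Since $k-1\le 2g-3=N-g$, there are linearly independent $v_2,\dots,v_k\in V_b$ whose span meets this cone only at $0$. The fiber of $X$ over $(b,0,v_2,\dots,v_k)$ is then the single point $[0:1:0:\dots:0]$. This proves the claim.

\medskip\noindent\emph{Step 3: the complete family.}
The section $\sigma=(q_1,\dots,q_k)\colon B\to W$ is a closed embedding, and its image is locally cut out by $kN$ equations. So every irreducible component of the closed set $\sigma^{-1}(\Theta)\subset B$ has dimension at least
\[
 \dim\Theta-kN=g+k-1.
\]
This set contains $b_0$: since $q_1(b_0)=0$, we may take $\alpha=0$ and $a=(1,0,\dots,0)$.

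Let $Z$ be the image in $\oM_g$ of a component through $b_0$. It is complete, it contains $[C]$, and it has dimension at least $g+k-1$ because $B\to\oM_g$ is finite. By \eqref{eq:key} it lies in $\oM_g^{[k]}$. By Lemma~\ref{lem:upper} its dimension is exactly $g+k-1$. \qed

\begin{remark}
As a check, take $g=2$ and $k=1$. The family is the image of the zero locus of a section of $V\otimes\cO_P(2)$. Since $c_1(V)=13\lambda-\delta_0-\delta_1$ and $10\lambda=\delta_0+2\delta_1$, the top Chern class of this bundle pushes forward to
\[
 4c_1(V)-8\lambda=2(12\lambda-\delta_0).
\]
This class is numerically trivial on the divisor of reducible curves, as it must be.
\end{remark}

\section{Covers with $3$-edge-connected dual graphs}\label{sec:covers}

Regular differentials have no residues at separating nodes, and their residues at two nodes forming a cut agree up to sign. We remove both problems by passing to covers. The use of non-abelian covers for such a purpose is due to Looijenga \cite{LooPrym} and Pikaart--de Jong \cite{PJ}.

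\subsection{A lemma on graphs}
Graphs may have loops and multiple edges. The first paragraph of the next proof is Mader's argument on atoms \cite{Mader}. The conclusion is a form of the independence of squares of coedges, which also underlies the extension of the Torelli map in \cite{AB}.

\begin{lemma}\label{lem:graph}
Let a group $G$ act on a finite connected graph $\Delta$. Suppose that every half-edge has at least three distinct translates under the stabilizer of its vertex. Then for every edge $f$ there are $z,z'\in H_1(\Delta,\bZ)$ such that
\[
 z_fz'_f=1,\qquad z_{f'}z'_{f'}=0\quad\text{for all } f'\ne f .
\]
\end{lemma}

\begin{proof}
If $f$ is a loop, take $z=z'=f$. So assume that $\Delta$ has at least two vertices. For a nonempty proper set $S$ of vertices, let $d(S)$ be the number of edges leaving $S$, and let $c$ be the minimum of $d$. Among the sets with $d(S)=c$, choose one of the smallest cardinality. It contains at most half of the vertices. If a translate $S'$ of $S$ meets $S$, then $S\cup S'$ is a proper subset, and
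\[
 d(S\cap S')+d(S\cup S')\le d(S)+d(S')=2c.
\]
Thus $d(S\cap S')=c$, and $S'=S$ by minimality.

Take an edge leaving $S$ at a vertex $v\in S$. By what we just proved, the stabilizer of $v$ preserves $S$. So at least three edges leave $S$ at $v$, and $c\ge3$.

It follows that $\Delta-f$ is $2$-edge-connected. By Menger's theorem, it contains two edge-disjoint paths joining the ends of $f$. Closing them up with $f$ gives $z$ and $z'$.
\end{proof}

\subsection{The choice of a group}
Fix an odd prime $\ell\ne p$, and let $G$ be a finite $\ell$-group. We use the following facts on admissible $G$-covers \cite[\S3 and Theorem~4.3.2]{ACV}; see also \cite{BR}.

The connected admissible $G$-covers $\rho\colon D\to C=D/G$ of stable curves of genus $g$ form a smooth proper Deligne--Mumford stack over $\bZ[1/\ell]$. It is flat and quasi-finite over the stack of stable curves. Such a cover is \'etale away from the nodes. At a node of $D$, the stabilizer is cyclic, say of order $d$, and $\rho$ has the form $(u,w)\mapsto(u^d,w^d)$. In particular $\rho^*\omega_C=\omega_D$, also in families. Deformations are unobstructed, and the parameters smoothing the nodes are part of a system of coordinates on the deformation space.

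\begin{lemma}\label{lem:cover}
There are a finite $\ell$-group $G$, a base $B$, and an admissible $G$-cover $\rho\colon\cD\to\cC$ with connected fibers over $B$, such that for every $b$ the action of $G$ on the dual graph $\Delta_b$ of $\cD_b$ satisfies the hypothesis of Lemma~\ref{lem:graph}.
\end{lemma}

\begin{proof}
Let $\Pi$ be the fundamental group of a closed oriented surface $S$ of genus $g$. Put
\[
 \Pi_1=\Pi,\qquad \Pi_{r+1}=\Pi_r^\ell\,[\Pi,\Pi_r].
\]
These subgroups are characteristic, and their indices are powers of $\ell$. Their intersection is trivial, because $\Pi$ is residually free \cite{Baumslag} and hence residually a finite $\ell$-group. Any surjection $\Pi\to\Pi/\Pi_r$ kills $\Pi_r$, so its kernel is exactly $\Pi_r$.

Call $S'\subset S$ a \emph{piece} if it is a component of the complement of a system of disjoint, essential, pairwise non-isotopic simple closed curves. The fundamental group of a piece is non-abelian and injects into $\Pi$. Up to homeomorphisms of $S$ there are only finitely many pieces. So for $r$ large, the fundamental group of every piece has non-abelian image in $\Pi/\Pi_r$. Fix such an $r$, and let $G=\Pi/\Pi_r$.

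The stack of connected admissible $G$-covers is nonempty over $\bC$. Being flat and proper over the stack of stable curves, it surjects onto it, in particular over $K$. Choose an irreducible component over $K$ which dominates $\oM_g$. It admits a finite surjective morphism from an integral scheme $B$ \cite[Th\'eor\`eme~16.6]{LMB}. Then $B$ is finite over $\oM_g$, so it is a base, and it carries a cover $\cD\to\cC$.

Let $b\in B$. Lift $\cD_b\to\cC_b$ to characteristic zero, keeping the smoothing parameters of all nodes equal to zero. This preserves the dual graph with its $G$-action. So the graph $\Delta_b$ with its action also arises from an admissible cover over $\bC$.

Smoothing that cover gives a connected $G$-cover of $S$, hence a surjection $\Pi\to G$, whose kernel must be $\Pi_r$. The stabilizers of the vertices of $\Delta_b$ are conjugate to the images of fundamental groups of pieces. They are therefore non-abelian. The stabilizer of a half-edge is cyclic, so it is a proper subgroup of the stabilizer of its vertex. Its index there is at least $\ell\ge3$.
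\end{proof}

\section{Quadratic differentials with constant residues}\label{sec:residues}

\subsection{Differentials fixed by the Cartier operator}
The next lemma provides global differentials with residues in $\bF_p$. The underlying relation between Frobenius and the dual graph is classical; it is also the reason why curves of $p$-rank zero are of compact type.

\begin{lemma}\label{lem:cartier}
Let $\tau\colon\cD\to B$ be a family of connected nodal curves over an integral projective variety, with dual graphs $\Delta_b$. After replacing $B$ by an integral variety finite and surjective over it, there are sections $h_1,\dots,h_m$ of $\tau_*\omega_{\cD/B}$ such that for every $b$,
\[
 \{\Res h_1(b),\dots,\Res h_m(b)\}=H_1(\Delta_b,\bF_p).
\]
\end{lemma}

\begin{proof}
The bundle $H=\tau_*\omega_{\cD/B}$ is dual to $R^1\tau_*\cO_\cD$. The $p$-th power map on $\cO_\cD$ induces a $p$-linear endomorphism $\Phi$ of $R^1\tau_*\cO_\cD$, compatible with base change. In the total space of $H$, consider the closed subscheme
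\[
 Y=\{h:\ \langle h,\Phi\xi\rangle=\langle h,\xi\rangle^p\ \text{ for all }\xi\}.
\]
In a local frame $(\xi_i)$ with $\Phi\xi_i=\sum_ja_{ij}\xi_j$, its equations are $x_i^p=\sum_ja_{ij}x_j$. So $Y$ is finite and flat over $B$.

Replace $B$ by its normalization in a finite extension of its function field over which all points of the generic fiber of $Y$ are rational. By flatness, every irreducible component of $Y$ dominates $B$. With its reduced structure it is then finite and birational over the normal variety $B$, so it is a section. Let $h_1,\dots,h_m$ be these sections. For every $b$ we have
\[
 Y_b(K)=\{h_1(b),\dots,h_m(b)\}.
\]

It remains to compute the residues on a fiber $D$ with dual graph $\Delta$. The normalization sequence of $D$ gives an inclusion $H^1(\Delta,K)\subset H^1(D,\cO_D)$. Up to sign, it is dual to the residue map $H^0(D,\omega_D)\to H_1(\Delta,K)$. The elements of $H^1(\Delta,\bF_p)$ are fixed by $\Phi$. If $h\in Y_b(K)$ and $\xi\in H^1(\Delta,\bF_p)$, then $\langle h,\xi\rangle=\langle h,\xi\rangle^p$. Hence $\Res h\in H_1(\Delta,\bF_p)$.

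For the converse, let $A$ be the $\bF_p$-space of vectors fixed by $\Phi$. The standard decomposition of a $p$-linear operator over an algebraically closed field gives
\[
 H^1(D,\cO_D)=(A\otimes_{\bF_p}K)\oplus A',
\]
where $A'$ is $\Phi$-stable and $\Phi$ is nilpotent on it. Given a linear form $H^1(\Delta,\bF_p)\to\bF_p$, extend it to an $\bF_p$-linear form on $A$. Then extend it $K$-linearly to $A\otimes K$, and by zero on $A'$. The resulting form $h$ satisfies $\langle h,\Phi\xi\rangle=\langle h,\xi\rangle^p$ for all $\xi$, so it is a point of $Y_b$. Thus every element of $H_1(\Delta,\bF_p)$ is the residue of some $h_i(b)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:residues}}
Take $\rho\colon\cD\to\cC$ from Lemma~\ref{lem:cover}, and apply Lemma~\ref{lem:cartier} to $\cD\to B$. We have $\rho^*\omega=\omega_{\cD/B}$ and $(\rho_*\cO_\cD)^G=\cO_\cC$. So there are sections $q_{ij}\in H^0(B,V)$ with
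\[
 \rho^*q_{ij}=\sum_{\gamma\in G}\gamma^*(h_ih_j).
\]
Let $U$ be their span.

Fix $b$ and a node $e$ of $\cC_b$. Let $d_e$ be the order of the stabilizer of a node over $e$. It is a power of $\ell$, so it is invertible in $K$. Since $\rho^*(dx/x)=d_e\,du/u$, comparing residues gives
\[
 d_e^2\,\Res_eq_{ij}(b)=d_e\sum_{f\mapsto e}\Res_f\big(h_i(b)h_j(b)\big),
\]
where $f$ runs over the nodes of $\cD_b$ above $e$. That is,
\begin{equation}\label{eq:res}
 \Res_eq_{ij}(b)=d_e^{-1}\sum_{f\mapsto e}\Res_fh_i(b)\cdot\Res_fh_j(b)\ \in\ \bF_p .
\end{equation}

There are finitely many dual graphs of genus $g$, finitely many $q_{ij}$, and finitely many elements of $\bF_p$. So only finitely many pairs $(\Gamma_b,r_b)$ occur. This is (2).

For (1), choose a node $f$ over $e$, and let $z,z'$ be the cycles in $\Delta_b$ given by Lemma~\ref{lem:graph}. By Lemma~\ref{lem:cartier}, there are $i$ and $j$ such that $\Res h_i(b)$ and $\Res h_j(b)$ are the reductions of $z$ and $z'$ modulo $p$. By \eqref{eq:res}, the residue of $q_{ij}(b)$ is $d_e^{-1}$ at $e$ and $0$ at every other node. Since $e$ was arbitrary, $r_b$ is surjective. \qed

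\begin{remark}
Where $\cD_b$ is smooth and ordinary, the products $h_ih_j$ correspond, under the Kodaira--Spencer map, to logarithmic derivatives of the Serre--Tate coordinates of its Jacobian \cite{Katz}. Formula \eqref{eq:res} is then the analogue modulo $p$ of the Picard--Lefschetz formula for the periods. We do not use this interpretation.
\end{remark}

\section{Passing through a given curve}\label{sec:point}

We use the following result of Keel \cite[Theorem~0.4]{Keel}. In positive characteristic, the relative dualizing sheaf of the universal curve over $\oM_g$ is semiample, and its exceptional locus lies in the union of the singular fibers. In particular, any complete curve on which it has degree zero lies in that union. Both statements pass to the family $\cC\to B$ over any base, since $\cC$ is finite over the universal curve.

\begin{proof}[Proof of Proposition~\ref{prop:point}]
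Let $C=\cC_{b_0}$. Let $S\subset\cC$ be the union of the singular fibers, with its reduced structure, and let $I_S$ be its ideal sheaf.

\medskip\noindent\emph{Step 1: sections of high weight.}
By Keel's theorem there is a morphism $\varphi\colon\cC\to Y$ to a projective variety, with $\varphi_*\cO_\cC=\cO_Y$ and $\omega^n=\varphi^*A$ for some $n>0$ and some ample $A$. The fibers of $\varphi$ are connected, and those of positive dimension lie in $S$. Hence $\varphi(C)$ is disjoint from $\varphi(S)$, and $\varphi$ is an isomorphism over $Y\smallsetminus\varphi(S)$. So the maps
\[
 \varphi_*(I_S\otimes\omega^j)\longrightarrow\varphi_*(\omega^j|_C),\qquad 0\le j<n,
\]
are surjective. Twist them by high powers of $A$ and apply Serre vanishing to their kernels. We find that
\begin{equation}\label{eq:surj}
 H^0(\cC,I_S\otimes\omega^j)\longrightarrow H^0(C,\omega_C^j)
\end{equation}
is surjective for all large $j$. Fix $\nu$ such that this holds for $j=p^\nu+1$.

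\medskip\noindent\emph{Step 2: lowering the weight.}
Let $F$ be the absolute Frobenius of $B$. The $p^\nu$-th power map $\omega^{-1}\to\omega^{-p^\nu}$ induces a linear map
\[
 F^{\nu*}R^1\pi_*\omega^{-1}\longrightarrow R^1\pi_*\omega^{-p^\nu}.
\]
Both sides are vector bundles, and the map is compatible with base change. By relative duality, its transpose is a map
\[
 c\colon \pi_*\omega^{p^\nu+1}\longrightarrow F^{\nu*}V.
\]

We claim that $c$ is surjective at $b_0$. It suffices to show that Frobenius
\[
 H^1(C,L^{-1})\to H^1(C,L^{-p})
\]
is injective whenever $L$ is a positive power of $\omega_C$. Here is the argument, which is due to Tango \cite{Tango}. The kernel is a quotient of $H^0(C,(F_{C*}\cO_C/\cO_C)\otimes L^{-1})$, where $F_C$ is the Frobenius of $C$. The exterior derivative embeds $F_{C*}\cO_C/\cO_C$ into $F_{C*}\omega_C$. So this group embeds into $H^0(C,\omega_C\otimes L^{-p})$, which is zero for degree reasons. The claim follows.

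\medskip\noindent\emph{Step 3: the section.}
Let $B'$ be the scheme $B$, with the $K$-structure for which $F^\nu\colon B'\to B$ is a $K$-morphism. This morphism is finite and bijective. With the pulled back family, $B'$ is a base, and its bundle of quadratic differentials is $F^{\nu*}V$.

By Step 2 and \eqref{eq:surj}, there is $t\in H^0(\cC,I_S\otimes\omega^{p^\nu+1})$ such that $c(t)$ takes the value $v$ over $b_0$. As a section of $\pi_*\omega^{p^\nu+1}$, the element $t$ vanishes at every point with singular fiber. Hence so does $c(t)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollaries~\ref{cor:irr} and~\ref{cor:GV}]
We have $\oM_g^{[k]}\subset\oM_g^{\le k}$. So Theorem~\ref{thm:main} and Lemma~\ref{lem:upper} give Corollary~\ref{cor:irr}, and Corollary~\ref{cor:GV} for $k\ge1$.

For $k=0$, take a complete $g$-dimensional subvariety $Z\subset\oM_g^{[1]}$ through a given $[C]\in M_g$. The curves of geometric genus $0$ in $Z$ are those with $g$ nodes, which is the largest number an irreducible curve can have. They form a closed subset of $Z$. This subset lies in a finite quotient of the affine variety $M_{0,2g}$, so it is finite. Choose an ample hypersurface through $[C]$ which avoids this finite set, and intersect it with $Z$. A component through $[C]$ is a complete subvariety of $\oM_g^{\le0}$ of dimension at least $g-1$. Lemma~\ref{lem:upper} gives the opposite inequality.
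\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:igusa}]
Apply Theorem~\ref{thm:main} with $k=6$. The complete graph $K_6$ embeds in the real projective plane. Hence so does every graph with at most six vertices, loops and multiple edges included. Such graphs admit a $\bZ$-emm by \cite{AB}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
A projective variety of dimension $d$ carries a coherent sheaf with $H^d\ne0$. By \v Cech cohomology, it is not a union of $d$ or fewer affine open sets. In characteristic $p$, the corollary now follows from Theorem~\ref{thm:main}.

In characteristic zero, a cover of $\oM_g^{[k]}$ by $m$ affine open sets spreads out over a finitely generated subring of the ground field. Specializing at a closed point gives a cover by $m$ affine open sets over some $\overline{\bF}_p$. The coarse moduli space over $\overline{\bF}_p$ maps finitely to the special fiber, so it inherits such a cover. Hence $m\ge g+k$.
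\end{proof}

\end{document}
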